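\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\WL}{WL}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Sharp finite-color reconstruction]{Sharp finite-color reconstruction of coherent configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a homogeneous coherent configuration with all valencies at most $d\ge2$ is the coherent closure of a coarsening with at most $d+2$ off-diagonal colors. The configuration may have any cardinality and need not be symmetric. The previous bounds, due to Sutherland, were $2d+1$ for finite symmetric configurations and $2d+3$ for general finite ones. For $d\ge3$ we show that $d+2$ colors are needed exactly for the schemes of affine planes of order $d+1$. The upper bound also has an undirected version, whose case $d=2$ contains Sutherland's four-color theorem for arbitrary groups.
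\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a set, finite or infinite, with at least two points, and let $\Delta$ be its diagonal. For a relation $R\subseteq X^2$, write $R^*$ for the transpose and put
\[
 \bar R=R\cup R^*,\qquad xR=\{y:(x,y)\in R\}.
\]
A \emph{homogeneous coherent configuration} $\X=(X,\R)$ \cite{Higman} is a partition $\R$ of $X^2$ into \emph{basic relations} such that $\Delta\in\R$, transposition permutes $\R$, and for $r,s,w\in\R$ the cardinal $p^w_{rs}=|xr\cap ys^*|$ does not depend on $(x,y)\in w$. The \emph{valency} of $r$ is $k_r=|xr|$. We call the relations $\bar r$, for $r\in\R$, the \emph{symmetrized relations}.

A relation is \emph{definable} from a family of relations if it lies in the least family that contains them and $\Delta$ and is closed under arbitrary unions, complements, transposes, and the counting products
\[
 (R,R')\longmapsto\{(x,y):|xR\cap yR'^*|\ge j\}\qquad(j=1,2,\dots).
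\]
The case $j=1$ is the composition $R\circ R'$. A \emph{coarsening} $c$ of $\X$ assigns a color to each off-diagonal basic relation. Every relation definable from its color classes is a union of basic relations and is invariant under all color-preserving permutations. The minimal nonempty definable relations form a partition $\WL(c)$ of $X^2$, the \emph{coherent closure} of $c$. For finite $X$ this is the usual stable partition of two-dimensional Weisfeiler--Leman refinement. Let $\kappa(\X)$ be the least number of colors in a coarsening with $\WL(c)=\X$.

Sutherland \cite[Theorem~3.1]{Suth} proved that a finite $\X$ with valencies at most $d\geq2$ has $\kappa(\X)\le2d+3$, and $\kappa(\X)\le2d+1$ if all basic relations are symmetric. His lower bound, $d+2$, comes from the \emph{scheme of an affine plane} of order $d+1$, in which a pair of distinct points is classified by the parallel class of its line \cite[Proposition~3.5]{Suth}. We close this gap, remove finiteness, and determine the extremal configurations for $d\ge3$.

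\begin{theorem}[Sharp coherent reconstruction]\label{thm:main}
Let $\X$ be a homogeneous coherent configuration of any cardinality whose valencies are at most an integer $d\ge2$.
\begin{enumerate}
\item[(i)] We have $\kappa(\X)\le d+2$.
\item[(ii)] If $d\ge3$, then $\kappa(\X)=d+2$ if and only if $\X$ is the scheme of an affine plane of order $d+1$.
\end{enumerate}
Part \textup{(i)} holds under the weaker hypothesis that the basic relations $s$ with $k_s,k_{s^*}\le d$ together form a connected graph.
\end{theorem}

Part (ii) fails for $d=2$, since the configuration of the regular action of $\mathrm C_2^3$ also needs four colors \cite[Lemma~6.1]{Suth}.

The coarsening in Theorem~\ref{thm:main} may color $r$ and $r^*$ differently. A metric cannot do this. Call a coarsening \emph{symmetric} if it is constant on every symmetrized relation.

\begin{theorem}[Undirected reconstruction]\label{thm:undirected}
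Let $\X$ be a homogeneous coherent configuration of any cardinality in which every symmetrized relation has valency at most an integer $d\ge2$. Then $\X$ has a symmetric coarsening with at most $d+2$ colors from whose color classes every symmetrized relation is definable.
\end{theorem}

For a group $G$, take the basic relations $\{(x,y):xy^{-1}=g\}$, $g\in G$, and $d=2$. We obtain an inverse-invariant four-coloring whose automorphisms preserve every inverse pair of differences. This is the upper bound in Sutherland's four-color theorem \cite[Theorem~1.1]{Suth}, with the stronger conclusion that each inverse pair is definable. Thus the constant four for groups and the optimal bound for coherent configurations are instances of one bound, $d+2$.

\begin{example}[Three generators with one color]
Let $X=\mathbb F_q^3$ with $q\ge3$, and classify pairs by their direction. The off-diagonal basic relations are the points of a projective plane, and $d=q-1$. Give color $0$ to three noncollinear points $S_1,S_2,S_3$. Each side of this triangle has $d$ further points. Color them injectively from $\{1,\dots,d+1\}$, omitting color $i$ on the side opposite $S_i$, and give the remaining points color $1$.

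For $(x,y)$ of color $0$ and $i\le3$, count the points $z$ such that $(x,z)$ has color $0$ and $(z,y)$ has color $i$. The count is two on $S_i$ and one on the other two generators. So each $S_i$ is definable, and hence so is each point on a side. Every other point is the intersection of two lines spanned by points already defined.
\end{example}

\subsection*{Idea of the proofs}
We separate two tasks. Once a generating family is known member by member, $d$ labels determine all other relations (Proposition~\ref{prop:propagate}). Recognizing the generators then costs two more colors (Proposition~\ref{prop:recognize}). One of them marks the generators. The other lets different regions use different subsets of the palette, and the choice of subsets tells the generators apart. With finitely many generators, a sumset estimate supplies a suitable choice. With infinitely many, two palettes alternate along a well-ordered chain, and triangles that meet both palettes reveal the chain.

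For the equality case we try to manage with $d-1$ labels. The attempt can fail only at a product consisting of $d$ basic relations, any two of which stay fused when they share a label. We show that such a product generates an equivalence relation with classes of size $(d+1)^2$, and that any generator outside this equivalence relation would let the labeling continue.

\subsection*{Related work}
\paragraph{Reconstruction with few colors.}
The closest work is \cite{Suth}. From it we take the use of bounded product supports to select relations. The well-ordered chain with alternating bits, recovered by deleting its least member, comes from \cite{Reflection} and \cite[Section~2]{Suth}. The idea of recognizing a core beneath such a chain by a robust test occurs in \cite{Watkins}. In \cite[Lemma~3.3]{Suth} the rank bit is stored alongside the selecting label, which nearly doubles the palette; here it costs one color.

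\paragraph{Groups.}
Grech and Kisielewicz \cite{GK} obtained four-color representations for finite abelian permutation groups. If only the automorphism group is prescribed, the least number of colors is known for every regular group action \cite[Theorem~1.3]{Suth}, \cite[Theorem~C]{Watkins}. Reserving one color and labeling outward with $d$ others is also the standard way to bound the distinguishing number of a connected graph of maximum degree $d$ \cite{CT,KWZ}.

\paragraph{Fusions.}
Generation of low-class schemes by a single graph is studied in \cite{MP}. Affine-plane schemes are classical examples of amorphic schemes, in which every coarsening is coherent \cite{DM}. Van Dam, Koolen and Xiong \cite{DKX} proved that a symmetric scheme is amorphic if each pair of its relations can be fused. Lemma~\ref{lem:gap} is a local statement in the same spirit.

\subsection*{Consequences and organization}
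Let $f(d)$ be the maximum of $\kappa(\X)$ over all homogeneous coherent configurations with valencies at most $d$.

\begin{corollary}[The extremal function]\label{cor:f}
For $d\ge2$, we have $f(d)=d+2$ if a projective plane of order $d+1$ exists, and $f(d)\le d+1$ otherwise. The values $f(1),\dots,f(10)$ are
\[
 4,\ 4,\ 5,\ 6,\ 6,\ 8,\ 9,\ 10,\ 10,\ 12.
\]
\end{corollary}

\begin{corollary}[Transitive groups]\label{cor:groups}
Let $G$ act transitively on a set $X$ of any cardinality, and let $d\ge2$. If all subdegrees are at most $d$, then the $2$-closure of $G$ is the automorphism group of an arc coloring with at most $d+2$ colors. If all undirected orbital graphs have valency at most $d$, then $X$ has a metric with at most $d+3$ values, counting zero, whose isometries are exactly the permutations preserving each of these graphs.
\end{corollary}

Section~\ref{sec:prop} treats propagation and Section~\ref{sec:rec} treats recognition; together they prove both upper bounds. Section~\ref{sec:save} studies propagation with $d-1$ labels. Section~\ref{sec:sharp} proves the equality case and the corollaries. It also shows that $d+2$ colors still allow reconstruction within the $2\lceil\log_2|X|\rceil$ refinement rounds of \cite{Suth}.

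\subsection*{Notation, conventions and dependencies}
We use the axiom of choice and put $[m]=\{1,\dots,m\}$. The basic relation containing $(x,y)$ is $\rho(x,y)$, and the \emph{support} $rs$ is the set of basic relations in $r\circ s$. For a family $\cS$ of relations, $\gen\cS$ is the equivalence relation generated by their union; it is definable from $\cS$. The number of symmetrized relations contained in $R$ is $\#R$.

The two theorems use no computation and no earlier reconstruction result. We do not classify the equality cases for $d=2$, for Theorem~\ref{thm:undirected}, or under the weaker hypothesis of Theorem~\ref{thm:main}(i).

\section{Supports, types and propagation}\label{sec:prop}

\subsection{Product supports}
The following facts are standard for finite configurations.

\begin{lemma}[Support identities]\label{lem:support}
Let $r,s,w\in\R$.
\begin{enumerate}
\item[(i)] We have $w\in rs\iff r\in ws^*\iff s\in r^*w$.
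\item[(ii)] For every $(x,y)\in r$, we have $rs=\{\rho(x,z):z\in ys\}$. Hence $|rs|\le k_s$ and, by transposition, $|rs|\le k_{r^*}$.
\item[(iii)] If the valencies have a finite upper bound, then $k_wp^w_{rs}=k_rp^r_{ws^*}$ and $k_r=k_{r^*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each condition in (i) says that some triple $(x,y,z)$ has $(x,y)\in r$, $(y,z)\in s$ and $(x,z)\in w$. By coherence, every pair of $r$ then extends to such a triple. This gives (ii).

For (iii), let $n_1,n_2,n_3$ count these triples with a prescribed first, second or third point. Both sides of the first identity equal $n_1$. Put $\delta(r)=k_r/k_{r^*}$. If $w\in rs$, then $n_1/n_2=\delta(r)$, since $n_2=k_{r^*}p^r_{ws^*}$. Likewise $n_2/n_3=\delta(s)$ and $n_1/n_3=\delta(w)$, so $\delta(w)=\delta(r)\delta(s)$. All positive powers of $\delta(r)$ are therefore values of $\delta$. These values are bounded away from $0$ and $\infty$, so $\delta(r)=1$.
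\end{proof}

\subsection{Types and blocks}
Fix an integer $d\ge2$. Until the end of Section~\ref{sec:rec} we work in either of two settings.
\begin{itemize}
\item In the \emph{directed setting}, a \emph{type} is a basic relation $s$, and it is \emph{small} if $k_s,k_{s^*}\le d$. We assume that the small types generate $X^2$.
\item In the \emph{undirected setting}, a \emph{type} is a symmetrized relation. We assume that all types have valency at most $d$, and call all of them \emph{small}.
\end{itemize}
In both settings the goal is to color the off-diagonal types so that each is definable from the color classes.

For unions $U,S$ of basic relations, define the \emph{block}
\[
 M(U,S)=(\bar U\circ\bar S)\cup(\bar S\circ\bar U).
\]
If $S$ is a small type, then $\bar S$ has valency at most $2d$, and Lemma~\ref{lem:support} gives, for symmetrized relations $T$ and $U$,
\begin{equation}\label{eq:block}
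 \#M(U,S)\le4d,\qquad T\subseteq M(U,S)\iff U\subseteq M(T,S).
\end{equation}
Types $S_1,\dots,S_t$ are \emph{irredundant} if no $S_i$ lies in $E_i=\gen{S_j:j\ne i}$.

\begin{lemma}[Irredundant generators]\label{lem:irr}
Let $S_1,\dots,S_t$ be irredundant, and put $M_{ij}=M(S_i,S_j)$. For $i\ne j$, the block $M_{ij}$ is disjoint from $\Delta$, from every $\bar S_k$, and from every $M_{kl}$ with $\{k,l\}\ne\{i,j\}$, including those with $k=l$. Moreover $\#\gen{S_1,\dots,S_t}\ge2^t$.
\end{lemma}

\begin{proof}
The relation $E_i$ is a symmetric union of basic relations, so it is disjoint from $\bar S_i$. Hence a walk along the $\bar S_k$ with exactly one step in $\bar S_i$ has its endpoints in different $E_i$-classes. Thus $M_{ij}$ misses $E_i\cup E_j$, which contains all the other listed relations. For $I\subseteq[t]$, take a walk with one step in $S_i$ for each $i\in I$ and no other steps. Its pair of endpoints lies in $E_i$ exactly when $i\notin I$, so different sets $I$ give different symmetrized relations.
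\end{proof}

\subsection{Propagation from known generators}
Let $\cS$ be a set of small types. A labeling of the types in $\gen\cS$ by $[m]$ \emph{resolves} $\cS$ if each of these types is definable from the members of $\cS$ and the label classes. A partial labeling, with domain $\K\supseteq\cS\cup\{\Delta\}$, is \emph{sound} if each member of $\K$ is definable in this way however the labeling is completed. Any labeling of $\cS\cup\{\Delta\}$ is sound, and so is the union of a chain of sound labelings. Maximal sound labelings therefore exist.

\begin{lemma}[Maximal sound labelings]\label{lem:max}
Let $\K$ be the domain of a maximal sound labeling by $[m]$.
\begin{enumerate}
\item[(i)] A union of types in $\gen\cS$ that is definable from $\K$ contains either no type outside $\K$ or more than $m$ of them. In particular, $\K$ is closed under transposition.
\item[(ii)] If $m$ labels do not resolve $\cS$, there are $U\in\K$ and a small $S\in\K$ such that $U\circ S$ meets a type outside $\K$.
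\end{enumerate}
\end{lemma}

\begin{proof}
If (i) failed, giving distinct labels to the types outside $\K$ would extend the sound labeling. In (ii), $\bigcup\K$ is a proper subset of $\gen\cS$ containing $\Delta$. It cannot be closed under composition with the members of $\cS$ and their transposes.
\end{proof}

\begin{proposition}[Propagation]\label{prop:propagate}
Every set of small types is resolved by $d$ labels.
\end{proposition}

\begin{proof}
Suppose not, and take $\K,U,S$ from Lemma~\ref{lem:max} with $m=d$. Let $N$ be the set of types outside $\K$ that meet $U\circ S$. Its union is definable from $\K$, so $|N|>d$. In the directed setting this contradicts Lemma~\ref{lem:support}(ii).

In the undirected setting write $U=\bar u$ and $S=\bar s$. If $u$ or $s$ is symmetric, the same lemma shows that $U\circ S$ contains at most $d$ basic relations. So neither is symmetric, and $k_s+k_{s^*}\le d$. The four supports
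\[
 us,\qquad u^*s,\qquad us^*,\qquad u^*s^*
\]
have at most $d-1$ members each, and their sizes sum to at most $2d$. As $|N|>d$, some $T\in N$ meets only one of the four compositions, say $u\circ s$. Lemma~\ref{lem:support}(i) then gives
\[
 u=U\cap(T\circ S),\qquad s=S\cap(U\circ T).
\]
Give $T$ the label $d$. Go through the four compositions in turn, giving distinct labels from $[d-1]$ to the unlabeled members of $N$ that meet the current one. Then $T$ is definable, hence so are $u$, $s$ and the four compositions, and hence so is each member of $N$. This contradicts maximality.
\end{proof}

\section{Recognition with two extra colors}\label{sec:rec}

In this section $m\ge2$, the colors are $0,1,\dots,m+1$, and $C_a$ is the class of color $a$.

\subsection{Finitely many generators}
We need an elementary sumset estimate of a familiar kind.

\begin{lemma}[Sums of triples]\label{lem:sumset}
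If $T_1,\dots,T_k$ are noncollinear three-point subsets of a real vector space, then $|T_1+\dots+T_k|\ge\binom{k+2}2$.
\end{lemma}

\begin{proof}
Put $A=T_1+\dots+T_{k-1}$, and translate $T_k$ to $\{0,a,b\}$. Each $T_i$ has at least two images modulo $\mathbb Ra$. Adding a set with at least two points strictly enlarges a finite nonempty set of vectors, so $A$ meets at least $k$ lines parallel to $a$. On each of them, $A+a$ has a point outside $A$. Also $A+b$ meets a line parallel to $a$ that misses $A$. Thus $|A+T_k|\ge|A|+k+1$, and induction applies.
\end{proof}

\begin{proposition}[Recognition of a finite family]\label{prop:finite}
Let $S_1,\dots,S_t$ be irredundant small types resolved by $m$ labels, and put $H=\gen{S_1,\dots,S_t}$. The off-diagonal types in $H$ can be colored by $0,\dots,m+1$ so that:
\begin{enumerate}
\item[(i)] every type in $H$ is definable from the color classes;
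\item[(ii)] $\bar C_{m+1}$ has valency at most $(2dt)^2$;
\item[(iii)] if $\#H>(4d+1)^3$, then $C_0$ consists of at most $t+1$ types and generates $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start by using a resolving labeling as the coloring. If $t=1$, recolor $S_1$ with $0$.

\emph{Two generators.} Recolor $S_1$ with $0$ and $S_2$ with $m+1$. This gives (i) and (ii). If $\#H>(4d+1)^3$, the graph $\bar S_1\cup\bar S_2$, of valency at most $4d$, has a geodesic $x_0,\dots,x_4$. Number the generators so that $(x_3,x_4)\in\bar S_2$, and give color $0$ also to the types $W_3\ni(x_0,x_3)$ and $W_4\ni(x_0,x_4)$. Now $C_0$ generates $H$. Both $W_j$ lie in $M(C_0,S_2)$. The type $S_1$ misses this block, by Lemma~\ref{lem:irr} and because the pairs in $M(W_j,S_2)$ have distance at least two. So $S_1$ is still definable, distance separates $W_3$ from $W_4$, and the original label classes are definable.

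\emph{Counting vectors.} Let $t\ge3$, and give color $0$ to all the $S_i$. On each of the disjoint blocks $M_{ij}$, $i<j$, we shall apply a permutation of $[m+1]$ to the labels. The set of colors used on such a block is a nonempty proper subset of $[m+1]$. Parts (ii) and (iii) hold for any choice of permutations. For (i), it suffices to make each $\bar S_i$ definable. Indeed, $S_i=\bar S_i\cap C_0$ and all the blocks are then definable, and so are the original label classes.

For a symmetric union $R$ of basic relations, of finite valency, define a vector $\nu_R(x,y)\in\mathbb Z^{m+1}$ by
\[
 \nu_R(x,y)_a=|xR\cap y\bar C_a|+|yR\cap x\bar C_a|\qquad(a\in[m+1]).
\]
This function is constant on symmetrized relations, and its level sets are definable whenever $R$ is. Let $\nu_{ij}$ be the value of $\nu_{\bar S_j}$ on $\bar S_i$. By Lemma~\ref{lem:support}(ii), for $i\ne j$ its nonzero coordinates are exactly the colors used on $M_{ij}$. Permuting these colors permutes the coordinates of $\nu_{ij}$ and $\nu_{ji}$. By Lemma~\ref{lem:irr}, it changes no other $\nu_{kl}$.

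Put $\Sigma_j=\bar S_1\cup\dots\cup\bar S_j$. The value of $\nu_{\Sigma_j}$ on $\bar S_i$ is $\sigma^j_i=\sum_{l\le j}\nu_{il}$.

\emph{The first three generators.} Arrange that $M_{13}$ uses color $1$ but not $2$, that $M_{23}$ uses $2$ but not $1$, and that $M_{12}$ uses both or neither. The last choice is possible since $m+1\ge3$. Exchanging colors $1$ and $2$ on both $M_{13}$ and $M_{23}$ changes the sign of the first coordinate of $\nu_{13}-\nu_{23}$. So one of the two arrangements has $\sigma^3_1\ne\sigma^3_2$; choose it.

Some $\sigma^3_i$ now differs from both others, and this defines $\bar S_i$ inside $\Sigma_3$. The three blocks use three different sets of colors, so $\nu_{\bar S_i}$ separates the remaining two generators. Thus $\bar S_1,\bar S_2,\bar S_3$ are definable once $\Sigma_3$ is.

\emph{Later generators.} For $j=4,\dots,t$ in turn, we choose the permutations on $M_{1j},\dots,M_{j-1,j}$. Each $\nu_{ji}$, $i<j$, is nonconstant. We may therefore select three permutations for $M_{ij}$ that give three distinct vectors $\nu_{ji}$. These vectors have equal Euclidean length, so they are not collinear. As the choices vary, $\sigma^j_j$ takes at least $\binom{j+1}2$ values by Lemma~\ref{lem:sumset}. For $i<j$, the vector $\sigma^j_i$ depends only on the choice for $M_{ij}$ and takes at most three values. Since
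\[
 \binom{j+1}2>3(j-1)\qquad(j\ge4),
\]
some choice has $\sigma^j_j\ne\sigma^j_i$ for all $i<j$. Then $\bar S_j$ and $\Sigma_{j-1}$ are definable once $\Sigma_j$ is. As $\Sigma_t=\bar C_0$, downward induction completes the proof.
\end{proof}

\subsection{Arbitrarily many generators}
An infinite generating family need not contain an irredundant one. We place a large finitely generated core at the bottom of a well-ordered chain instead.

\begin{proposition}[Recognition]\label{prop:recognize}
Suppose that $m$ labels resolve every set $\cS$ of small types with $\gen\cS=X^2$ or $\#\gen\cS>(d+1)^2$. Then the off-diagonal types have a coloring with at most $m+2$ colors from whose classes every type is definable.
\end{proposition}

\begin{proof}
If finitely many small types generate $X^2$, apply Proposition~\ref{prop:finite} to an irredundant subfamily. Assume from now on that they do not.

\emph{The core.} Finite irredundant families of small types generate equivalence relations $H_0$ with arbitrarily large $\#H_0$. Take such a family, of size $t$, and color $H_0$ by Proposition~\ref{prop:finite}. Let $K$ be the valency of $\bar C_{m+1}$ in this coloring, and put
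\[
 D=4d,\qquad \ell=D+(D^2+1)(2K+1).
\]
At most $t+2+K$ symmetrized relations meet $\Delta\cup C_0\cup C_{m+1}$. This number and $\ell$ are $O(t^2)$, with constants depending only on $d$, whereas $\#H_0\ge2^t$ by Lemma~\ref{lem:irr}. Taking $\#H_0$ large and renaming the colors in $[m]$, we may assume that $\#H_0>(4d+1)^3$, that $C_0$ generates $H_0$, and that
\begin{equation}\label{eq:core}
 \#(\bar C_1\cap H_0)\ge D+(D^2+1)\ell .
\end{equation}

\emph{The chain.} While $H_\beta\ne X^2$, choose a small type $S_\beta\not\subseteq H_\beta$ and put $H_{\beta+1}=\gen{H_\beta,S_\beta}$. Take unions at limit ordinals. Pairs in $H_0$ have \emph{rank} $-1$, and pairs in $H_{\beta+1}\setminus H_\beta$ have rank $\beta$. In any triangle, the largest rank occurs on at least two sides.

Put $\epsilon_\beta=m+1$ for even ordinals $\beta$, including zero and limits. Put $\epsilon_\beta=1$ for odd ordinals and for $\beta=-1$. A symmetrized relation of rank $\beta$ is \emph{marked} if it contains a type of color $\epsilon_\beta$. We color the ranks recursively so that each has at least $\ell$ marked relations. For rank $-1$ this holds by \eqref{eq:core}.

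\emph{Coloring rank $\beta\geq0$.} Form a graph whose vertices are the symmetrized relations $U\subseteq H_\beta$ with $\bar S_\beta\not\subseteq M(U,S_\beta)$. Join two vertices if their blocks $M(U,S_\beta)$ meet. By \eqref{eq:block}, at most $D$ symmetrized relations in $H_\beta$ fail to be vertices, and all degrees are at most $D^2$. The vertex set is thus a union of $D^2+1$ independent sets. Hence there is an independent set consisting of
\begin{enumerate}
\item[(a)] $2K+1$ marked relations of rank $\beta-1$, if $\beta$ is zero or a successor;
\item[(b)] marked relations whose ranks are odd and cofinal in $\beta$, if $\beta$ is a limit.
\end{enumerate}
Extend it to a maximal independent set $Y_\beta$. By \eqref{eq:core} and the degree bound, $|Y_\beta|\ge\ell$.

Take a labeling by $[m]$ that resolves the generators of the core together with the $S_\alpha$, $\alpha\le\beta$, and restrict it to rank $\beta$. The blocks $M(U,S_\beta)$, $U\in Y_\beta$, are disjoint, have rank $\beta$, and miss $\bar S_\beta$. Permute $[m]$ on each of them so that label $1$ occurs there. Give $S_\beta$ color $0$. Give every other type of rank $\beta$ its label as its color, except that label $1$ becomes color $\epsilon_\beta$. Each of the chosen blocks contains a marked relation, so the recursion can continue.

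\emph{Recovering the core.} Call $z$ a \emph{witness} for $(x,y)$ if one of $(x,z),(y,z)$ lies in $\bar C_1$ and the other lies in $\bar C_{m+1}$. No rank other than $-1$ uses both colors. If $(x,y)\in H_0$ and $z\notin xH_0$, then $(x,z)$ and $(y,z)$ have the same nonnegative rank, so $z$ is not a witness. A pair in $H_0$ therefore has at most $2K$ witnesses.

Let $(x,y)\in S_\beta$, and let $U$ be one of the relations chosen in (a) or (b). The block $M(U,S_\beta)$ contains a marked relation $T$. By coherence, $(x,y)$ lies in a triangle whose other sides are in $U$ and $T$, and its third point is a witness. Different $U$ give different witnesses, so $(x,y)$ has more than $2K$ of them.

It follows that $C_0\cap H_0$ consists of the pairs in $C_0$ with
\[
 |x\bar C_1\cap y\bar C_{m+1}|+|x\bar C_{m+1}\cap y\bar C_1|\le2K.
\]
This relation is definable and generates $H_0$. So $H_0$ is definable, and Proposition~\ref{prop:finite}(i) makes every type in $H_0$ definable.

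\emph{Recovering the chain.} Suppose that every type in $H_\gamma\ne X^2$ is definable. We claim that $S_\gamma$ consists of the pairs $(x,y)\in C_0\setminus H_\gamma$ having no witness $z$ with both $(x,z)$ and $(y,z)$ outside $H_\gamma$.

For such a witness, these two sides have distinct ranks, both at least $\gamma$. The larger one is the rank of $(x,y)$, which therefore exceeds $\gamma$. So pairs in $S_\gamma$ have no such witness. If $\beta>\gamma$, then (a) or (b) supplies a relation $U$ of rank at least $\gamma$, and the triangle constructed above gives such a witness for every pair in $S_\beta$. This proves the claim.

Thus $S_\gamma$, $H_{\gamma+1}$ and each block $M(U,S_\gamma)$, $U\in Y_\gamma$, are definable. Undoing the permutations shows that the resolving labeling used at stage $\gamma$ has definable label classes; on $H_\gamma$ this holds because each type there is already definable. Hence all types in $H_{\gamma+1}$ are definable. Transfinite induction finishes the proof.
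\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}\textup{(i)} and~\ref{thm:undirected}]
By Proposition~\ref{prop:propagate}, Proposition~\ref{prop:recognize} applies with $m=d$. The directed setting gives Theorem~\ref{thm:main}(i) under its weaker hypothesis. The undirected setting gives Theorem~\ref{thm:undirected}.
\end{proof}

\section{Propagation with one label fewer}\label{sec:save}

In this section the setting is directed, $d\ge3$, and all valencies are at most $d$. Fix $\cS\subseteq\R$, and let $\K$ be the domain of a maximal sound labeling by $[d-1]$.

A \emph{gap} is a support $W=uv$ with $u,v\in\K$ and $W\not\subseteq\K$. By Lemmas~\ref{lem:support} and~\ref{lem:max}(i), a gap has exactly $d$ members $w_1,\dots,w_d$, none in $\K$, and $k_u=k_v=d$. Two gaps that meet are equal, because their intersection is definable from $\K$. For each $(x,y)\in u$,
\begin{equation}\label{eq:transversal}
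 yv=\{z_1,\dots,z_d\}\qquad\text{with }(x,z_i)\in w_i.
\end{equation}
The supports $vv^*$ and $v^*v$ contain $\Delta$, so they are not gaps and lie in $\K$.

Let $A_r$ be the adjacency matrix of $r$, and put $A_i=A_{w_i}$. These matrices have bounded row and column sums, so they act as bounded operators on $\ell^2(X)$.

\subsection{The structure of a gap}

\begin{lemma}[Fused pairs]\label{lem:pairs}
The members of a gap $W=uv$ are symmetric and have a common valency $k$ dividing $d$. For distinct $i,j,l$, both $(A_i-A_j)A_l$ and $(A_i-A_j)A_{v^*}$ are scalar multiples of $A_i-A_j$.
\end{lemma}

\begin{proof}
\emph{Giving two relations one label.} Fix $i\ne j$. Give $w_i,w_j$ label $1$, and give the other members of $W$ the distinct labels $2,\dots,d-1$. Begin with $\K_{ij}=\K\cup(W\setminus\{w_i,w_j\})$; the union $w_i\cup w_j$ is definable from this set. Whenever a relation in $\gen\cS$ definable from $\K_{ij}$ contains between $1$ and $d-1$ unlabeled basic relations, label them distinctly and add them to $\K_{ij}$. Continue, transfinitely if necessary, until this is no longer possible. Put $\cL_{ij}=\K_{ij}\cup\{w_i,w_j\}$. Then:
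\begin{enumerate}
\item[(A)] No relation definable from $\K_{ij}$ contains exactly one of $w_i,w_j$. Otherwise the labeling of $\cL_{ij}$ would be sound, contrary to maximality.
\item[(B)] If a relation in $\gen\cS$ definable from $\K_{ij}$ contains fewer than $d$ basic relations outside $\cL_{ij}$, it contains none. In particular, for $r,s\in\K_{ij}$, if $rs$ meets $\cL_{ij}$ then $rs\subseteq\cL_{ij}$.
\end{enumerate}
By (A) and (B), $\K_{ij}$ is closed under transposition. Applying (B) to $(w_i\cup w_j)^*$ now gives $w_i^*\in\{w_i,w_j\}$. There are at least two choices of $j$, so $w_i^*=w_i$. By (A), $p^{w_i}_{uv}$ is independent of $i$. Lemma~\ref{lem:support}(iii) and \eqref{eq:transversal} give $k_{w_i}p^{w_i}_{uv}=d$, proving the assertion about valencies.

\emph{Linking relations.} Let $r\in\K$, and let $i,j,l$ be distinct. Applying (A) to $w_l\circ r$ and to $w_l\circ r^*$ gives
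\[
 w_i\in w_lr\iff w_j\in w_lr,\qquad w_l\in w_ir\iff w_l\in w_jr.
\]
So $w_j\in w_ir$ holds for all $i\ne j$ or for none. In the first case call $r$ \emph{linking}; then $r^*$ is linking as well. If $r$ is linking, each $w_ir$ has at most one member outside $W$. Applying (B) to $(w_1\cup w_2)\circ r^*$ and transposing, we obtain
\begin{equation}\label{eq:link}
 rw_1\cup rw_2\subseteq\cL_{12}\qquad\text{for every linking }r.
\end{equation}

\emph{The products stay in $\cL_{12}$.} We may take $(i,j,l)=(1,2,3)$. Let $r\in\{v^*,w_3\}$. We claim that $w_1r\cup w_2r\subseteq\cL_{12}$. By associativity it suffices to prove $ug\subseteq\cL_{12}$ for every $g\in vr$.

The support $w_3r$ contains $u$ or $\Delta$, and $vr$ contains $\Delta$ or $u^*$. By (B), both lie in $\cL_{12}$. Given $g\in vr$, take $x,y,z_3$ as in \eqref{eq:transversal}. By Lemma~\ref{lem:support}(ii), some $y'\in z_3r$ has $(y,y')\in g$. Then $\rho(x,y')\in ug\cap w_3r$. If $g\in\K_{12}$, (B) gives $ug\subseteq\cL_{12}$.

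This settles $r=v^*$, since $vv^*\subseteq\K$. For $r=w_3$, the remaining possibility $g\in\{w_1,w_2\}$ arises only if $v$ is linking. If $u$ is also linking, use \eqref{eq:link}. If $u$ is not linking, run the argument with the factorization $W=v^*u^*$, whose second factor is not linking. The claim follows.

Finally, for $g\in\K_{12}$ the coefficient of $A_g$ in $A_iA_r$ is $kp^{w_i}_{gr^*}/k_g$. By (A) it is the same for $i=1$ and $i=2$. Hence $(A_1-A_2)A_r$ is a linear combination of $A_1$ and $A_2$. Its row sums vanish, so it is a multiple of $A_1-A_2$.
\end{proof}

\begin{lemma}[Size of a gap]\label{lem:gap}
For a gap $W=uv$, we have $k=d$ and $\gen W=\gen{u,v}$, and the classes of this equivalence relation have $(d+1)^2$ points.
\end{lemma}

\begin{proof}
The numbers $p_{ijl}=p^{w_l}_{w_iw_j}$ are symmetric in their three indices. For distinct $i,j,l$, compare coefficients in the identity for $(A_i-A_j)A_l$ in Lemma~\ref{lem:pairs}. This gives
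\[
 p_{ilh}=p_{jlh}\quad(h\ne i,j),\qquad p_{iil}-p_{ijl}=p_{jjl}-p_{ijl}.
\]
So $p_{ijl}$ has a single value $\pi$ on distinct triples, and $p_{iij}$ has a single value $\gamma$ for $i\ne j$. With $\theta=\gamma-\pi$ and $B_i=A_i-\theta I$, we have
\begin{equation}\label{eq:annihilate}
 (A_i-A_j)B_l=0\qquad(i,j,l\text{ distinct}).
\end{equation}
This identity and its transpose show that all products $B_iB_j$, $i\ne j$, equal one matrix $Q$. In particular the $B_i$ commute, $Q$ is symmetric, and $Q^3=(B_1B_2B_3)^2$. Thus $Q$ is positive semidefinite. Its diagonal entries are $\theta^2$. If $\theta=0$, this forces $A_1A_2=Q=0$, which is false. So $\theta\ne0$.

Take $x,y,z_1,\dots,z_d$ as in \eqref{eq:transversal}, and put $e=\rho(z_1,z_2)\in v^*v\subseteq\K$. Classify the points of $xw_1\setminus\{z_1\}$, and those of $xw_2\setminus\{z_2\}$, by their relation to $z_1$. This gives
\begin{equation}\label{eq:counts}
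 (d-1)\gamma\le k-1,\qquad 2\gamma+(d-2)\pi\le k-1.
\end{equation}
Put $F=A_1-A_2$.

\emph{The case $\gamma>0$ is impossible.} Here \eqref{eq:counts} forces $\gamma=1$, $k=d$ and $\pi=0$. Row sums then give $A_i^2=dI+\sum_{j\ne i}A_j$. Thus $F(A_1+A_2)=-F$, while $FA_j=F$ for $j\ge3$ by \eqref{eq:annihilate}. Consequently
\[
 F=FA_3^2=\bigl(d-1+(d-3)\bigr)F=(2d-4)F,
\]
a contradiction.

So $\gamma=0$ and $\pi\ge1$. Now $k\ge d-1$ by \eqref{eq:counts}, and $k$ divides $d$, whence $k=d$. Moreover $\pi=1$, or else $d=3$ and $\pi=2$.

\emph{The case $d=3$, $\pi=2$ is impossible.} The two points of $xw_2\setminus\{z_2\}$ are then $w_3$-neighbors of $z_1$. Hence $A_1A_2=2A_3+aA_e$ with $ak_e=3$. It follows that $e$ is symmetric and $Q\equiv A_e\pmod2$. Since $FQ=FB_3B_1=0$, the $(x,z_1)$-entry gives
\[
 p^{w_1}_{w_1e}=|xw_1\cap z_1e|\equiv|xw_2\cap z_1e|=1\pmod2.
\]
Thus $e\ne\Delta$ induces a regular graph of odd degree on the three points of $xw_1$, a contradiction.

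\emph{The equivalence relation.} We now have $\theta=-1$, so $Q=(A_i+I)(A_j+I)$ for all $i\ne j$. This is a positive semidefinite matrix with nonnegative integer entries and unit diagonal. It is therefore the Gram matrix of unit vectors any two of which are equal or orthogonal. So $Q$ is the matrix of an equivalence relation $P$. Its classes have $(d+1)^2$ points, and the formula for $Q$ shows that $P=\gen W$.

Suppose $v\not\subseteq P$. Then $w_1\circ v^*$ and $w_2\circ v^*$ miss $P$, so Lemma~\ref{lem:pairs} gives $FA_{v^*}=0$. Let $\chi$ be the indicator vector of $yv\subseteq xP$, which is a column of $A_{v^*}$. Then $B_1\chi=B_2\chi$, and
\[
 \|B_1\chi\|^2=\langle B_1\chi,B_2\chi\rangle=\langle Q\chi,\chi\rangle=d^2.
\]
But $B_1\chi$ has nonnegative integer entries with sum $d(d+1)$, so its squared norm is at least $d(d+1)$. Hence $v\subseteq P$. As $u\in w_1v^*$, also $u\subseteq P$, and $P=\gen{u,v}$.
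\end{proof}

\subsection{A gap generates everything}

\begin{proposition}[The only obstruction]\label{prop:save}
If $d-1$ labels do not resolve $\cS$, then there is a gap $W=uv$, and $\gen\cS=\gen{u,v}$. In particular, the classes of $\gen\cS$ have $(d+1)^2$ points.
\end{proposition}

\begin{proof}
A gap $W=uv$ exists by Lemma~\ref{lem:max}(ii). Put $P=\gen W=\gen{u,v}$, and suppose that some $s\in\cS$ lies outside $P$. Then $P\circ s$ is disjoint from $P$.

First, some basic relation in $P\circ s$ lies outside $\K$. Otherwise take $g\in w_1s$. The support $gs^*$ contains $w_1$, so it is a gap and equals $W$. Lemma~\ref{lem:gap}, applied to this factorization, gives $s\subseteq P$, a contradiction.

The relations $u,v$ generate $P$. After replacing $s$ by a suitable member of $\K$ in $P\circ s$, we may therefore assume that $rs$ is a gap for some $r\in\{u,v,u^*,v^*\}$.

\emph{The classes of $P$ are grids.} Put $P'=\gen{r,s}$. By Lemma~\ref{lem:gap} and a count of valencies, $P'$ consists of $\Delta$, $r$, $s$ and the members of $rs$. So $\Delta\cup r=P\cap P'$ is an equivalence relation, and $r$ is symmetric. Replacing $(u,v)$ by $(v^*,u^*)$ if necessary, assume $r=u$.

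Since $uu\subseteq\{\Delta,u\}$, we have $v\ne u$. Thus $P$ consists of $\Delta,u,v$ and the members of $W$, and $v$ is symmetric. We have $vv\subseteq\K$, and $u\notin vv$ because $v\notin uv$. Hence $\Delta\cup v$ is an equivalence relation too. Each $P$-class is a $(d+1)\times(d+1)$ grid, with rows given by $\Delta\cup u$ and columns given by $\Delta\cup v$.

\emph{An outside point separates the grid.} Fix $(o,\omega)\in s$, let $\Gamma=oP$, and let $\Lambda$ be the row of $o$. By Lemma~\ref{lem:support}(ii), the map $z\mapsto\rho(z,\omega)$ takes $\Gamma$ onto the set of basic relations in $P\circ s$. We show that it is injective.

The points of $\Gamma$ with image in $P'$ are exactly those of $\Lambda$. Their images are the $d+1$ distinct members of $\{s\}\cup us$. So no point of $\Lambda$ shares its image with another point of $\Gamma$.

Suppose that $z,z'\in\Gamma\setminus\Lambda$ have the same image, and let $x\in\Lambda$. By coherence, some $x'$ satisfies $\rho(z',x')=\rho(z,x)$ and $\rho(x',\omega)=\rho(x,\omega)$. Then $x'\in\Gamma$, so $x'=x$. Thus $z$ and $z'$ have the same relation to each point of $\Lambda$. In particular both lie in $yv$ for one $y\in\Lambda$. Taking $x\in\Lambda\setminus\{y\}$ in \eqref{eq:transversal} gives $z=z'$.

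\emph{Two labels extend the labeling.} Index $\Gamma$ by pairs $(a,b)\in\{0,\dots,d\}^2$, where $a$ is the row and $b$ the column. Let $Z$ be the union of the basic relations corresponding to pairs with $a\le b$. Label each basic relation in $P\circ s$ that is not in $\K$ by $1$ if it lies in $Z$, and by $2$ otherwise. As $P\circ s$ is definable from $\K$, this makes $Z$ definable. If $(z,z')$ lies in the basic relation corresponding to $(a,b)$, coherence gives
\[
 |z(\Delta\cup u)\cap z'Z^*|=d+1-a,\qquad |z(\Delta\cup v)\cap z'Z^*|=b+1.
\]
These counts define each basic relation in $P\circ s$. We have properly extended the sound labeling, a contradiction.
\end{proof}

\section{Sharpness and consequences}\label{sec:sharp}

\subsection{The equality case}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Suppose $\kappa(\X)=d+2$. The hypothesis of Proposition~\ref{prop:recognize} must then fail for $m=d-1$ and some $\cS$. Proposition~\ref{prop:save} gives $\#\gen\cS\le(d+1)^2$, so $\gen\cS=X^2$ and $|X|=(d+1)^2$. It also gives a gap $W=uv$ with $\gen{u,v}=X^2$.

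No single basic relation generates $X^2$. Otherwise, giving it a color of its own and applying Proposition~\ref{prop:propagate} would use only $d+1$ colors. In particular $u\ne v$. By Lemma~\ref{lem:gap}, $\R=\{\Delta,u,v\}\cup W$, and every off-diagonal basic relation has valency $d$.

Let $r\ne\Delta$, and let $\gen r$ have $b$ classes of size $a$. Then $a,b>1$, $a\equiv1\pmod d$ and $ab=(d+1)^2$. So $b\equiv1\pmod d$, whence $a=b=d+1$ and $\gen r=\Delta\cup r$. Take the classes of all these equivalence relations as lines. There are $(d+1)^2$ points, each line has $d+1$ points, and two points lie on exactly one line. This is an affine plane of order $d+1$, and $\X$ is its scheme.

The converse is the classical fact that such schemes are amorphic; see \cite{DM} and \cite[Proposition~3.5]{Suth}. For completeness, let $B_1,\dots,B_{d+2}$ be the matrices of the equivalence relations given by the parallel classes, and let $J$ be the all-ones matrix. Then $B_i^2=(d+1)B_i$ and $B_iB_j=J$ for $i\ne j$. For disjoint index sets $T,T'$, the sums $B_T=\sum_{i\in T}B_i$ satisfy
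\[
 B_T^2=(d+1)B_T+|T|(|T|-1)J,\qquad B_TB_{T'}=|T||T'|J.
\]
So the color classes of any coarsening, together with $\Delta$, already form a coherent configuration. Reconstruction therefore requires all $d+2$ parallel classes to have different colors.
\end{proof}

\subsection{Refinement depth}
One round of two-dimensional Weisfeiler--Leman refinement appends to the color of $(x,y)$ the multiset, over all $z$, of the pairs of colors of $(x,z)$ and $(z,y)$. The halving argument of \cite[Lemma~3.3 and Proposition~3.4]{Suth}, which draws on \cite{LPS}, works with our smaller palette.

\begin{proposition}[Logarithmic depth]
Let $\X$ have $n<\infty$ points and valencies at most $d\ge2$. There is a coarsening $c$ with at most $d+2$ colors such that refinement, started from $(c(x,y),c(y,x))$ with a separate diagonal color, reaches $\X$ within $2\lceil\log_2n\rceil$ rounds.
\end{proposition}

\begin{proof}
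Put $L=\lceil\log_2n\rceil$, and choose irredundant generators $S_1,\dots,S_t$ of $X^2$ in the directed setting. Lemma~\ref{lem:irr} gives $t\le L$. Let $\R_h$ be the set of basic relations at distance $h$ in the graph $\bigcup_i\bar S_i$. For $h\ge2$, the sets
\[
 uv\cap\R_h\qquad(u\in\R_{\lfloor h/2\rfloor},\ v\in\R_{\lceil h/2\rceil})
\]
cover $\R_h$ and have at most $d$ members each. Process them in turn, giving the new members distinct labels in $[d]$ not carried by the old members. Each relation has a unique label within the first set containing it. By induction on $h$, this labeling resolves the generators.

Apply the construction of Proposition~\ref{prop:finite}, omitting the recoloring of $W_3,W_4$ when $t=2$. Each displayed set lies inside one block $M_{ij}$, $i\ne j$, or misses all of them. So the uniqueness property survives.

Call a relation available if it is a union of current refinement classes. Each use of a function $\nu_R$ takes one round, so the generators and their transposes are available after $t$ rounds. Repeated doubling makes all distance relations available after $L$ rounds. The uniqueness property now shows, by induction on $j$, that every basic relation at distance at most $2^j$ is available after $L+j$ rounds. Take $j=L$.
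\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:f}]
Affine and projective planes exist for the same orders. The first assertion is thus Theorem~\ref{thm:main} for $d\ge3$. For $d=2$, the affine-plane calculation above applies to the plane of order three.

Every three-coloring of $\mathbb F_2^3\setminus\{0\}$ is preserved by a nonidentity invertible linear map \cite[Lemma~6.1]{Suth}, so $4\le f(1)\le f(2)=4$. Planes exist for all prime-power orders, but not for order $6$ \cite{BR} or order $10$ \cite{LTS}. Hence $6=f(4)\le f(5)\le6$ and $10=f(8)\le f(9)\le10$, and the other listed values with $d\ge2$ are $d+2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
The orbits of $G$ on $X^2$ form a homogeneous coherent configuration whose valencies are the subdegrees. The $2$-closure is the group preserving each orbit, so the first assertion follows from Theorem~\ref{thm:main}(i). For the second, take the coloring of Theorem~\ref{thm:undirected} and, as in \cite[Lemma~2.2]{Suth}, assign distinct distances in $[1,2]$ to its colors. The triangle inequality holds automatically. The isometries are the color-preserving permutations, and these are exactly the permutations preserving every symmetrized relation.
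\end{proof}

\end{document}
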